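\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\zz{\mathbb{Z}}
\def\cz{\mathbb{C}}
\def\pz{\mathbb{P}}
\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\O{\mathcal{O}}
\def\S{\mathcal{S}}
\def\T{\mathcal{T}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\m{\mathfrak m}
\def\rel{{\rm rel}}
\def\eps{\varepsilon}
\def\tM{\widetilde{\mathcal M}}

\begin{document}

\begin{center}
{\LARGE \bf Versal Families of Compact Super Riemann

\vskip 0.3 true cm

Surfaces by a Single Gluing}

\vskip 0.6 true cm

Claude. Autonomous unpublished manuscript
\end{center}

\vskip 0.8 true cm

{\bf Abstract:} We give a short proof of Knevel's theorem that compact complex supermanifolds of dimension $(1,1)$ admit a versal super family over a global super Teichm\"uller space, for all types in which no special divisors occur. The universal curve over Teichm\"uller space is a union of two Stein open sets, and all odd parameters are introduced at once by regluing these two sets with the exponential of one vector field. The construction meets no obstructions, and its $\cz^\times$-symmetry and its compatibility with duality can be read off from the formula. Versality is reduced to one linear equation.

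\section*{Introduction}

A classical way to deform a compact Riemann surface, going back to Schiffer, is to cut out a disc and to glue it back differently. With only two pieces there is no cocycle condition to satisfy. The method is normally used near one point of moduli space. In this article we use it to produce the odd moduli of super Riemann surfaces over the whole of Teichm\"uller space.

Following Knevel \cite{Knevel}, by a super Riemann surface we mean a connected complex supermanifold of dimension $(1,1)$; no supersymmetry is required. A compact one amounts to a Riemann surface of genus $g$ with a line bundle of degree $D$, and $(g,D)$ is its type. A super family is {\bf versal} if it is

\begin{itemize}
\item[(i)] {\bf complete:} every super family of the same type is, locally in its base, a pullback of it, and
\item[(ii)] {\bf infinitesimally universal:} its Kodaira--Spencer map is bijective at every point.
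\end{itemize}

The main result of \cite{Knevel}, theorems 5.4 and 5.5 there, provides a versal super family $\tM_{g,D}$ whenever
\begin{equation}\label{range}
\text{neither } D \text{ nor } D' := 2-2g-D \text{ satisfies } 0 \le \,\cdot\, \le 2g-2 \,.
\end{equation}
For $g=0$ this is no restriction. The family carries a $\cz^\times$-action, is dual to $\tM_{g,D'}$, is complete globally over bases with contractible Stein body, and has an {\bf anchoring property} along nilpotent thickenings of the base. We prove all of this in theorems \ref{construct} and \ref{versal}, without using any result of \cite{Knevel}. The later parts of that paper, on moduli spaces, supersymmetric families and the excluded types, are not our subject.

\begin{example}
For $g=0$ and $D\le -2$ the versal family consists of two copies of $\cz^{1|1}$ with odd parameters $\vartheta_\nu$, glued by
\[
(z\,|\,\zeta)\mapsto\Big(\frac1z\ \Big|\ z^{-D}\Big(\zeta+\sum_{\nu=1}^{-D-1}\vartheta_\nu z^{-\nu}\Big)\Big)\,.
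\]
\end{example}

We show that every type satisfying (\ref{range}) behaves like this example. The proof differs from the original one as follows.

\begin{itemize}
\item Knevel builds $\tM_{g,D}$ order by order in the odd parameters. At each order he chooses equivariant lifts, removes a $2$-cocycle locally in the base, globalizes over the base, and averages to restore duality. All of this is replaced by formula (\ref{chi}). The one additional input is Siu's theorem on Stein neighbourhoods.
\item The line bundles on the universal curve come from the exponential sequence. They need not be built locally by Abelian integrals and then patched.
\item Duality is defined by one equation with an explicit solution. No factorization of morphisms, induction or differential equation is needed.
\item Uniqueness, local existence and global existence in the anchoring property all follow from the single equation (\ref{affine}).
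\end{itemize}

The closest earlier work is \cite{Knevel} with its companion \cite{KnevelPre}. The statements, the reduction to ordinary families and the induction over the nilradical in the proof of completeness are taken from there. Our proof of the anchoring property is the standard torsor argument of deformation theory, which also underlies \cite{Knevel} proposition 5.1. Duality is due to Dolgikh, Rosly and Schwarz \cite{DRS}, and we follow the description by divisors in Bergvelt and Rabin \cite{BR} section 2.2. For Schiffer variations see \cite{ACG} chapter XI, and for regluing of supersymmetric surfaces, infinitesimally or locally in moduli, see Manin \cite{Manin} and Bettadapura \cite{Bett}. Versal germs for general compact complex superspaces are due to Vaintrob \cite{Vaintrob} and to Flenner and Sundararaman \cite{FS}. Supersymmetric surfaces were classified by Crane and Rabin \cite{CR} and by LeBrun and Rothstein \cite{LR}; see Ott \cite{Ott} for a recent construction of their Teichm\"uller space, and Sachse \cite{Sachse} for an analytic approach which includes general $(1,1)$-dimensional surfaces. What seems to be new here is the global gluing from two pieces.

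\section{Basic concepts} \label{basics}

We use the setting of \cite{Knevel} and write ${}^\#$ for the body.

\begin{defin}
\item[(i)] An admissible base is a ringed space $\W=(W,\S)$, where $W$ is a complex manifold and $\S$ is $\zz_2$-graded commutative with locally nilpotent nilradical $\m$, such that $\S/\m=\O_W$ and all $\m^k/\m^{k+1}$ are coherent. The least $k$ with $\m^k=0$, if there is one, is the nilpotency index, and for $k\ge2$ we put $\W^\natural:=(W,\S/\m^{k-1})$.

\item[(ii)] A super family $\N\to\W$ is a morphism locally isomorphic to $\W\times\cz^{1|1}\to\W$ whose body is a holomorphic family of compact connected Riemann surfaces. It is called ordinary if $\m=0$. Fiber coordinates are denoted by $(z|\zeta)$.

\item[(iii)] A morphism $(\Xi,\xi)$ from $\N\to\W$ to $\M\to\V$ is fiberwise biholomorphic if it is an isomorphism on every fiber, or equivalently if it identifies $\N$ with $\xi^*\M$.
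\end{defin}

As usual, products and morphisms are meant analytically. Thus $\W\times\cz^{1|1}$ is flat over $\W$, a morphism to a superdomain is the same as its tuple of coordinate functions, and Taylor's formula holds for nilpotent increments.

Let $t$ be a coordinate on the base of a super family $\M$. Each chart $i$ of $\M$ gives a lift $\partial_t^{(i)}$ of $\partial_t$. The Kodaira--Spencer map $d\M$ sends $\partial_t$ to the class of the cocycle of vertical vector fields $\partial_t^{(i)}-\partial_t^{(j)}$.

An ordinary family $\M\to V$ is the same as a family $M\to V$ of Riemann surfaces with a line bundle $L$ on $M$. Its transition morphisms are {\bf split}, that is, of the form $(\varphi_{ij}\,|\,A_{ij}\zeta)$, where the $A_{ij}$ are the transition functions of $L$. The vertical super vector fields form a graded vector bundle $\Theta$ on $M$, which restricts to the super tangent sheaf $sT\X_v$ on each fiber $\X_v$. With $T:=T^\rel M$ we have
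\begin{equation}\label{theta}
0\to\O_M\to\Theta_0\to T\to0\,,\qquad \Theta_1=(T\otimes L^*)\oplus L\,,
\end{equation}
where $\O_M$, $T\otimes L^*$ and $L$ are locally generated by $\zeta\partial_\zeta$, $\zeta\partial_z$ and $\partial_\zeta$.

Besides elementary facts on Riemann surfaces and Stein spaces we use the following classical theorems.

\begin{itemize}
\item {\bf Cartan's theorem B:} Coherent sheaves on a Stein space have no higher cohomology.

\item {\bf Oka--Grauert principle} \cite{Grauert}{\bf :} Holomorphic vector bundles on a contractible Stein manifold are trivial.

\item {\bf Grauert's direct image theorems} (\cite{GR} chapter 10, \cite{BS} chapter III){\bf :} Let $\pi:M\to V$ be a family of compact Riemann surfaces $X_v$ and $F$ a coherent sheaf on $M$. The sheaves $R^l\pi_*F$ are coherent and vanish for $l\ge2$. If $F$ is a vector bundle and $h^l(X_v,F)$ is constant, then $R^l\pi_*F$ is a vector bundle with fibers $H^l(X_v,F)$.

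\item {\bf Siu's theorem} \cite{Siu}{\bf :} A Stein closed analytic subset of a complex manifold has a Stein open neighbourhood.

\item {\bf Teichm\"uller theory} (\cite{Groth}, \cite{Hubbard} chapter 6){\bf :} There is a family $M_g\to\T_g$ over a contractible Stein domain in some $\cz^m$ in which every compact Riemann surface of genus $g$ occurs and whose Kodaira--Spencer maps are bijective. Here $M_0=\pz^1$, and $M_1$ is the family $\cz/(\zz+u\zz)$ over the upper half plane. Let $N$ be a family of genus $g$ over a simply connected manifold, assumed trivial if $g=0$ and to have a section if $g=1$. Then every isomorphism from a fiber of $N$ to a fiber of $M_g$ extends to a fiberwise biholomorphic morphism $N\to M_g$.
\end{itemize}

Let $F$ be a vector bundle on a family $\pi:M\to V$ of compact Riemann surfaces $X_v$. We call $\kappa_1,\dots,\kappa_n\in H^1(M,F)$ an {\bf $H^1$-frame} of $F$ if these classes restrict to a basis of $H^1(X_v,F)$ for every $v$. This property is preserved by pullback of the family.

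\begin{lemma} \label{frames} Let $V$ be Stein.
\item[(i)] If $V$ is contractible and $h^1(X_v,F)$ is constant, then $F$ has an $H^1$-frame.
\item[(ii)] For every $H^1$-frame and every coherent sheaf $\I$ on $V$ the map
\[
H^0(V,\I)^{n}\to H^1(M,\pi^*\I\otimes F)\,,\quad \delta\mapsto\sum\nolimits_l\delta_l\kappa_l
\]
is bijective.
\end{lemma}

{\it Proof:} By the Leray spectral sequence and theorem B, $H^1(M,\G)=H^0(V,R^1\pi_*\G)$ for every coherent sheaf $\G$ on $M$. In (i) the vector bundle $R^1\pi_*F$ is trivial by the Oka--Grauert principle, and we take a global basis.

For (ii) it suffices to show that the natural map $\I^n\to R^1\pi_*(\pi^*\I\otimes F)$ is bijective. For $\I=\O_V$ this is Grauert's theorem. Both sides are right exact in $\I$, the second because $\pi$ is flat and $R^2\pi_*=0$. The claim therefore follows from local presentations $\O_V^p\to\O_V^q\to\I\to0$. $\Box$

\section{Duality} \label{duality}

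Duality is needed only for part (iii) of theorem \ref{construct}. Take two copies of a chart over the same admissible base, with fiber coordinates $(z|\zeta)$ and $(\hat z|\hat\zeta)$. In their fiber product let $\Delta$ be the zero locus of
\[
P:=z-\hat z+\zeta\hat\zeta\,.
\]
Exchanging the two copies turns $P$ into $-P$ and so preserves $\Delta$. In the next lemma a prime denotes $\partial_z$, and $\exp\chi$ is the automorphism which acts on functions by $\sum_k\chi^k/k!$\,.

\begin{lemma} \label{dual} Let $\Phi$ be a fiberwise locally biholomorphic morphism between charts.
\item[(i)] There is exactly one morphism $\Phi^\vee$ over the same morphism of bases such that $\Phi\times\Phi^\vee$ maps $\Delta$ into $\Delta$. It is fiberwise locally biholomorphic and has the same body as $\Phi$. The operation ${}^\vee$ is involutive and respects composition and pullback.
\item[(ii)] $(\varphi\,|\,A\zeta)^\vee=(\varphi\,|\,\varphi'A^{-1}\zeta)$.
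\item[(iii)] Let $\chi=(\alpha+\beta\zeta)\partial_z+(\gamma+\delta\zeta)\partial_\zeta$ be an even vector field whose coefficients $\alpha,\beta,\gamma,\delta$ are independent of $\zeta$ and vanish modulo $\m$. Then $(\exp\chi)^\vee=\exp\chi^\vee$, where
\[
\chi^\vee:=(\alpha+\gamma\zeta)\partial_z+\big(\beta+(\alpha'-\delta)\zeta\big)\partial_\zeta\,.
\]
\end{lemma}

{\it Proof:} (i), (ii) On $\Delta$ we have $z=\hat z-\zeta\hat\zeta$, and $\hat z,\hat\zeta,\zeta$ are fiber coordinates. Write $\Phi=(F|\Psi)$ and expand
\[
F|_\Delta=F_0+\zeta F_1\,,\qquad\Psi|_\Delta=\Psi_0+\zeta\Psi_1
\]
with coefficients independent of $\zeta$. The even function $\Psi_1$ has the same body as $\partial_\zeta\Psi$ and hence is invertible. The condition on $\Phi^\vee=(\hat F|\hat\Psi)$ is $F-\hat F+\Psi\hat\Psi=0$ on $\Delta$. Its only solution is
\[
\hat\Psi=-F_1/\Psi_1\,,\qquad\hat F=F_0+\Psi_0\hat\Psi\,.
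\]
For split $\Phi$ this gives (ii). Every morphism is split on a single fiber, so (ii) shows that $\Phi^\vee$ is fiberwise locally biholomorphic with the same body as $\Phi$. The remaining assertions follow from uniqueness and the symmetry of $\Delta$.

(iii) Let $\hat\chi$ be $\chi^\vee$ acting on the second copy, and put $[f]:=f(z)-f(\hat z)$. Then
\[
(\chi+\hat\chi)P=[\alpha]+[\beta]\zeta+[\gamma]\hat\zeta+\big([\delta]+\alpha'(\hat z)\big)\zeta\hat\zeta\,.
\]
This vanishes on $\Delta$, where $[f]=-f'(\hat z)\zeta\hat\zeta$. Hence $\exp(\chi+\hat\chi)=\exp\chi\times\exp\chi^\vee$ preserves $\Delta$. $\Box$ \\

The {\bf dual} $\M^\vee$ of a super family $\M$ is obtained by applying ${}^\vee$ to its transition morphisms. Formulas (ii) and (iii) are those by which the duality functor is defined in \cite{Knevel} section 2.

\section{Ordinary families} \label{ordfam}

For $c\in H^1(N,\O)$ let $e^c$ denote the line bundle on $N$ with transition functions $\exp c_{ij}$. Degrees are always taken on the fibers.

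\begin{lemma} \label{pic} Let $\pi:N\to W$ be a family of compact Riemann surfaces of genus $g$ over a contractible Stein manifold, and let $Y$ be one of its fibers.
\item[(i)] $N$ carries line bundles of every degree. Every line bundle $F$ of degree $0$ is of the form $e^c$, and $c|_Y$ can be prescribed to be any $c_0$ with $e^{c_0}\simeq F|_Y$.
\item[(ii)] If $g=1$, every line bundle of degree $1$ is of the form $\O(p)$ with a section $p$ of $\pi$.
\item[(iii)] Every isomorphism from $Y$ to a fiber of $M_g$ extends to a fiberwise biholomorphic morphism $N\to M_g$.
\end{lemma}

{\it Proof:} (i) The Leray spectral sequence gives $H^2(N,\O)=0$. Since $N$ is a fiber bundle over a contractible base, $H^l(N,\zz)=H^l(Y,\zz)$. So the exponential sequence reads
\[
H^1(Y,2\pi i\zz)\to H^1(N,\O)\to H^1(N,\O^\times)\stackrel{\deg}{\longrightarrow}\zz\to0\,.
\]
Any two choices of $c_0$ differ by an element of the first group, which we may add to $c$.

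(ii), (iii) Let $g\le1$ and $\deg F=1$. Then $\pi_*F$ is a trivial bundle of rank $2-g$. For $g=1$ a generator has one simple zero on each fiber, which proves (ii). For $g=0$ a basis identifies $N$ with $W\times\pz^1$. As such an $F$ exists by (i), the extension property of $M_g$ applies in every genus. $\Box$ \\

{\bf From now on we assume (\ref{range}).} In particular $D\ne0$ if $g=1$.

Choose a line bundle $E$ of degree $1$ on $M_g$ with $E^{2-2g}\simeq T$. For $g=1$ any bundle of degree $1$ will do. For $g\ne1$ take any $E_0$ of degree $1$, write $T=E_0^{2-2g}\otimes e^c$, and put $E:=E_0\otimes e^{c/(2-2g)}$. Choose also an $H^1$-frame $f^1,\dots,f^g$ of $\O_{M_g}$.

\begin{defin} \label{deford}
$\M_{g,D}$ is the ordinary family given by
\[
M:=M_g\times\cz^g\to V:=\T_g\times\cz^g\,,\qquad L_D:=E^D\otimes e^{\sum_\mu b_\mu f^\mu}\,,
\]
where $(u,b)$ are the coordinates on $V$. If $g=1$, the factor $\cz^g$ and the coordinates $b$ are omitted, here and everywhere below. The fibers of $\M_{g,D}$ are denoted by $\X_v$ and their bodies by $X_v$.
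\end{defin}

This is the family $\M_{g,D}$ of \cite{Knevel}. There the second factor of $L_D$ is specified by the Abel--Jacobi map, which amounts to taking the $f^\mu$ Serre dual, up to a constant, to a basis of holomorphic differentials.

Take an atlas of $M_g$ with transition maps $\varphi_{ij}$ in which the $f^\mu$ are given by cocycles $f^\mu_{ij}$ and $E$ by transition functions $\eps_{ij}$ with $\eps_{ij}^{2-2g}=\partial_z\varphi_{ij}$. For $g\ne1$ this is achieved by trivializing $E$ locally with roots of $\partial_z$, and for $g=1$ by using flat coordinates. Then $\M_{g,D}$ has the transition morphisms $\Phi^D_{ij}=(\varphi_{ij}\,|\,A^D_{ij}\zeta)$ with $A^D_{ij}=\eps_{ij}^D\exp\sum_\mu b_\mu f^\mu_{ij}$, and
\begin{equation}\label{pairing}
A^D_{ij}(u,b,z)\,A^{D'}_{ij}(u,-b,z)=\partial_z\varphi_{ij}\,.
\end{equation}
By lemma \ref{dual} (ii), the formula $(u,-b,z\,|\,\zeta)$ thus defines an isomorphism $\Omega_{g,D}:\M_{g,D}^\vee\to\M_{g,D'}$.

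\begin{theorem}[Versality of $\M_{g,D}$] \label{ordversal}
\item[(i)] {\bf Completeness:} Every ordinary family $\N$ of type $(g,D)$ over a contractible Stein manifold $W$ has a fiberwise biholomorphic morphism to $\M_{g,D}$. It can be chosen to extend any given isomorphism $\sigma:\Y_{w_0}\to\X_{v_0}$, where $\Y_{w_0}$ is the fiber of $\N$ at $w_0\in W$.
\item[(ii)] {\bf Infinitesimal universality:} $(d\M_{g,D})_v:T_vV\to H^1(sT\X_v)_0$ is bijective for all $v\in V$.
\end{theorem}

{\it Proof:} (i) Let $\N$ correspond to $(N,F)$, and write $Y:=\Y_{w_0}^\#$ and $v_0=(u_0,b^0)$. By lemma \ref{pic} we can extend $\sigma^\#$ to a fiberwise biholomorphic $\Phi:N\to M_g$ and write
\[
F\simeq\Phi^*E^D\otimes e^c\,,\qquad c|_Y=\sum\nolimits_\mu b^0_\mu\,\Phi^*f^\mu|_Y\,.
\]
For $g=1$ the last condition means $c|_Y=0$.

If $g\ne1$, lemma \ref{frames} (ii) gives $c=\sum_\mu\psi_\mu\Phi^*f^\mu$ with $\psi\in\O(W)^g$ and $\psi(w_0)=b^0$. Hence $F\simeq(\Phi,\psi)^*L_D$.

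If $g=1$, write $\Phi^*E\otimes e^{c/D}\simeq\O(p)$ and $\Phi^*E\simeq\O(q)$. These bundles agree on the genus $1$ surface $Y$, so $p(w_0)=q(w_0)$. The fiberwise translation $\tau$ of $N$ taking $p$ to $q$ is therefore the identity on $Y$, and $F\simeq\O(p)^D\simeq(\Phi\circ\tau)^*L_D$.

In both cases we get a fiberwise biholomorphic morphism $\N\to\M_{g,D}$ whose body extends $\sigma^\#$. On $\Y_{w_0}$ it differs from $\sigma$ by an automorphism of $F|_Y$. This is a constant, by which we rescale. If no $\sigma$ is given, start from any isomorphism of $Y$ with a fiber of $M_g$ and drop the conditions at $w_0$.

(ii) From (\ref{theta}) we obtain the exact sequence
\[
H^0(TX_v)\stackrel{\partial}{\longrightarrow}H^1(X_v,\O)\to H^1(sT\X_v)_0\to H^1(TX_v)\to0\,.
\]
The classes of the $u$-directions project to a basis of $H^1(TX_v)$. If $g\ne1$, the source or the target of $\partial$ is zero, and the classes of the $b$-directions are the images $[f^\mu_{ij}\zeta\partial_\zeta]$ of a basis of $H^1(X_v,\O)$. This proves the claim for $g\ne1$.

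If $g=1$, a global lift of $\partial_z$ to $(sT\X_v)_0$ would be a holomorphic connection on a line bundle of degree $D\ne0$, which is impossible. So $\partial$ is a non-zero map between one-dimensional spaces, and $H^1(sT\X_v)_0\simeq H^1(TX_v)$. $\Box$

\section{Super families} \label{superfam}

By (\ref{range}) and the Riemann--Roch theorem, $h^1(X_v,L_D)$ equals $s_D:=\max(g-1-D,0)$ for every $v$. By (\ref{pairing}), $T\otimes L_D^*$ is the pullback of $L_{D'}$ under $b\mapsto-b$. So $h^1(X_v,T\otimes L_D^*)$ equals $r_D:=s_{D'}$ for every $v$.

\begin{defin}
The super Teichm\"uller space is the superdomain $s\T_{g,D}:=V\times\cz^{0|r_D+s_D}$. Its odd coordinates are $\eta_1,\dots,\eta_{r_D}$ and $\vartheta_1,\dots,\vartheta_{s_D}$.
\end{defin}

\begin{theorem}[Construction of $\tM_{g,D}$] \label{construct}
For the types satisfying (\ref{range}) there are super families $\tM_{g,D}\to s\T_{g,D}$ with $\tM_{g,D}|_V=\M_{g,D}$, and standard charts $(u,b,z\,|\,\eta,\vartheta,\zeta)$ on them, with the following properties.
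\begin{itemize}
\item[(i)] {\bf Infinitesimal universality:} $(d\tM_{g,D})_v:sT_v\,s\T_{g,D}\to H^1(sT\X_v)$ is bijective for all $v\in V$.
\item[(ii)] {\bf Symmetry:} The formula $(u,b,z\,|\,a^{-1}\eta,a\vartheta,a\zeta)$ in the standard charts, with $a$ the coordinate on $\cz^\times$, defines an action of the bundle $s\T_{g,D}\times\cz^\times\to s\T_{g,D}$ on $\tM_{g,D}$.
\item[(iii)] {\bf Duality:} The formula $(u,-b,z\,|\,\vartheta,\eta,\zeta)$ in the standard charts defines an isomorphism $\tM_{g,D}^\vee\to\tM_{g,D'}$ extending $\Omega_{g,D}$.
\end{itemize}
\end{theorem}

In \cite{Knevel} theorem 5.4 (iii) the degree $D'$ is misprinted as $2(g-1)-D$. The proof rests on the following observation.

\begin{lemma} \label{twocharts}
$M_g$ is the union of two Stein open subsets $U_0$ and $U_1$.
\end{lemma}

{\it Proof:} The bundle $E^{2g+1}$ is very ample on every fiber, and its direct image is a trivial bundle of rank $g+2$. A basis $x_0,\dots,x_{g+1}$ gives a closed embedding $M_g\hookrightarrow\T_g\times\pz^{g+1}$. The set $U_0:=\{x_0\ne0\}$ is then a closed submanifold of $\T_g\times\cz^{g+1}$, so it is Stein. Since $x_0$ vanishes identically on no fiber, $Z:=\{x_0=0\}$ is proper over $\T_g$ with finite fibers, so it is Stein as well. By Siu's theorem $Z$ has a Stein open neighbourhood $U_1$. $\Box$ \\

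{\it Proof of theorem \ref{construct}:} We denote the Stein open subsets $U_0\times\cz^g$ and $U_1\times\cz^g$ of $M$ again by $U_0$ and $U_1$. By the Mayer--Vietoris sequence and theorem B, every class in $H^1(M,L_D)$ is represented by a section of $L_D$ on $U_0\cap U_1$. For each $D$ choose an $H^1$-frame of $L_D$ and represent it by such sections, written in the chart $i$ as
\[
c_i^{D,\nu}(u,b,z)\,\partial_\zeta\,,\qquad\nu=1,\dots,s_D\,.
\]
By (\ref{pairing}) the vector fields $c_i^{D',\rho}(u,-b,z)\,\zeta\partial_z$, $\rho=1,\dots,r_D$, are then sections of $T\otimes L_D^*$ on $U_0\cap U_1$ which represent an $H^1$-frame of this bundle. Thus
\begin{equation}\label{chi}
\chi^D:=\sum_{\rho=1}^{r_D}\eta_\rho\,c_i^{D',\rho}(u,-b,z)\,\zeta\partial_z+\sum_{\nu=1}^{s_D}\vartheta_\nu\,c_i^{D,\nu}(u,b,z)\,\partial_\zeta
\end{equation}
is an even vertical vector field on $\M_{g,D}\times\cz^{0|r_D+s_D}$, defined on all of $U_0\cap U_1$. It is linear in the odd parameters, so $\exp\chi^D$ is a finite sum. It is an automorphism over $s\T_{g,D}$ which reduces to the identity at $\eta=\vartheta=0$.

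{\bf We define $\tM_{g,D}$ by gluing the restrictions of $\M_{g,D}\times\cz^{0|r_D+s_D}$ to $U_0$ and to $U_1$ by $\exp\chi^D$.} As there are only two pieces, no cocycle condition arises. Clearly $\tM_{g,D}|_V=\M_{g,D}$.

Refine the atlas of $M_g$ so that each chart lies in one of the two pieces, and assign it to such a piece, independently of $D$. The resulting charts of $\tM_{g,D}$ are the standard ones. Their transition morphisms are $\Phi^D_{ij}$ within one piece and $\Phi^D_{ij}\circ\exp(\pm\chi^D)$ between the two pieces.

(i) The even directions are covered by theorem \ref{ordversal} (ii). To first order in the odd parameters we have $\exp\chi^D=1+\chi^D$. So $\partial_{\eta_\rho}$ and $\partial_{\vartheta_\nu}$ are mapped, up to sign, to the classes of the vector fields multiplying $\eta_\rho$ and $\vartheta_\nu$ in (\ref{chi}). By (\ref{theta}) these form a basis of $H^1(sT\X_v)_1$.

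(ii) The substitution $(\eta,\vartheta,\zeta)\mapsto(a^{-1}\eta,a\vartheta,a\zeta)$ commutes with the split morphisms $\Phi^D_{ij}$. It also preserves $\eta_\rho\zeta\partial_z$ and $\vartheta_\nu\partial_\zeta$, and hence $\chi^D$.

(iii) By (\ref{pairing}), $(\Phi^D_{ij})^\vee$ is $\Phi^{D'}_{ij}$ with $b$ replaced by $-b$. By lemma \ref{dual} (iii), duality exchanges $\zeta\partial_z$ and $\partial_\zeta$ in (\ref{chi}). The result is $\chi^{D'}$ with $(b\,|\,\eta,\vartheta)$ replaced by $(-b\,|\,\vartheta,\eta)$. So after this substitution the transition morphisms of $\tM_{g,D'}$ are those of $\tM_{g,D}^\vee$. $\Box$

\begin{theorem}[Versality of $\tM_{g,D}$] \label{versal}
Let $\N\to\W$ be a super family of type $(g,D)$ over an admissible base whose body $W$ is Stein.
\item[(i)] {\bf Anchoring property:} Let $\W$ have nilpotency index $k\ge2$, and let $(\Sigma,\sigma):\N|_{\W^\natural}\to\tM_{g,D}$ be fiberwise biholomorphic. Among the extensions $\xi:\W\to s\T_{g,D}$ of $\sigma$ there is exactly one over which $\Sigma$ extends to a fiberwise biholomorphic morphism $\Xi:\N\to\tM_{g,D}$.
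\item[(ii)] {\bf Completeness and local completeness:} If $W$ is contractible, there is a fiberwise biholomorphic morphism $(\Xi,\xi):\N\to\tM_{g,D}$. It can be chosen to extend any given isomorphism from a fiber of $\N$ to a fiber $\X_{v_0}$.
\end{theorem}

{\it Proof:} (i) Let $\pi:N\to W$ be the body of $\N$, and put $\Phi:=\Sigma^\#$. The ideal $\I:=\m^{k-1}$ is a coherent $\O_W$-module with $\m\I=0$. Define the graded sheaf $\G:=\pi^*\I\otimes\Phi^*\Theta$ on $N$, where $\Theta$ belongs to $\M_{g,D}$.

Let $t_1,\dots,t_n$ be all the coordinates on $s\T_{g,D}$, even and odd. Let $\kappa_l\in H^1(M,\Theta)$ be the class of the cocycle $\partial^{(i)}_{t_l}-\partial^{(j)}_{t_l}$ at $\eta=\vartheta=0$. By theorem \ref{construct} (i) the $\kappa_l$ form an $H^1$-frame of $\Theta$. Let $Q$ be the space of tuples $\delta\in H^0(W,\I)^n$ in which each $\delta_l$ has the parity of $t_l$. By lemma \ref{frames} (ii), applied on $N$, the map
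\[
K:Q\to H^1(N,\G_0)\,,\quad\delta\mapsto\sum\nolimits_l\delta_l\,\Phi^*\kappa_l
\]
is bijective.

Since $H^1(W,\I)=0$, the coordinate functions of $\sigma$ lift to $\W$. So $\sigma$ has an extension $\xi$, and all its extensions are the $\xi+\delta$ with $\delta\in Q$.

Cover $N$ by open sets $N_r$ such that $\Phi(N_r)$ lies in a standard chart $i(r)$ and the functions $\Sigma^*z$ and $\Sigma^*\zeta$ lift to $\N$ on $N_r$. Together with $\xi$, such lifts define extensions $\Xi_r$ of $\Sigma$ over $\xi$ on the $N_r$. By Taylor's formula, two local extensions over $\xi$ differ on functions by an even vertical derivation with values in $\I\O_\N$, and conversely any such derivation may be added to an extension. As $\m\I=0$ and $\N$ is flat over $\W$, these derivations are exactly the sections of $\G_0$. Hence
\[
o(\xi):=\big[(\Xi_r^*-\Xi_s^*)\big]\in H^1(N,\G_0)
\]
depends only on $\xi$, and it vanishes if and only if $\Sigma$ has a global extension over $\xi$. Such an extension is fiberwise biholomorphic because it agrees with $\Sigma$ on every fiber.

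Now replace $\xi$ by $\xi+\delta$ and keep the lifts of $\Sigma^*z$ and $\Sigma^*\zeta$. By Taylor's formula again, this adds $\sum_l\delta_l\,\Xi_r^*\circ\partial^{(i(r))}_{t_l}$ to $\Xi_r^*$. Therefore
\begin{equation}\label{affine}
o(\xi+\delta)=o(\xi)+K\delta\,.
\end{equation}
Since $K$ is bijective, the right hand side vanishes for exactly one $\delta$.

(ii) Put $\W_k:=(W,\S/\m^k)$. Theorem \ref{ordversal} (i) gives the required morphism over $\W_1=W$. For each $k$, either $\W_{k+1}=\W_k$ or $\W_{k+1}^\natural=\W_k$, so by (i) we can extend it successively to all $\W_k$. As $\m$ is locally nilpotent, these compatible morphisms define $(\Xi,\xi)$ over $\W$. $\Box$ \\

In (ii) the morphism $\xi$ is in general {\bf not} unique. Indeed, let $g\ge1$, so that $r_D+s_D>0$, and take a non-constant $a\in\O(V)^\times$ with $a(v_0)=1$. By theorem \ref{construct} (ii) it defines an automorphism of $\tM_{g,D}$ which is the identity on $\X_{v_0}$ but not on $s\T_{g,D}$.

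\end{document}
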